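# The One-Loop Matrix Theory Potential to All Orders in Fermions and Multipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of the one-loop interaction between two Matrix theory objects is accounted for by linearized supergravity. The objects are arbitrary solutions of the matrix equations of motion, with any ranks and any fermionic backgrounds. The long-distance expansion of the potential splits canonically into two parts. We find the first in closed form, to all orders in fermions and multipole moments. It is of fourth order in commutators and time derivatives, and it equals the exchange of the 256 states of the supergraviton. The second part vanishes through seventh order, and we find its eighth-order term in closed form. The derivation uses the algebra of the two kinds of supersymmetry, power counting, and the known potential between two 0-branes.

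**Table of Contents**

1. Introduction
2. Two Objects in Matrix Theory
3. The Result
4. Derivation
5. Comparison with Supergravity
6. Conclusions

## 1 Introduction

### 1.1 Orientation

Matrix theory [1] proposes that the quantum mechanics of 0-branes describes M-theory in light-front coordinates. The most general dynamical evidence presented in Taylor's lectures [2, §7.3] is a calculation of Kabat and Taylor [3]. Two arbitrary bosonic objects are placed in diagonal blocks, and the off-diagonal blocks are integrated out at one loop. The leading $1/r^7$ potential is then that of linearized eleven-dimensional supergravity.

This calculation raises two questions.

*i.* Does the agreement hold for the whole supergraviton multiplet, with every power of the background fermions and every multipole moment?

*ii.* From $1/r^9$ on, the determinant contains terms with extra commutators and time derivatives, which compete with the multipoles. What do these terms add up to?

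We answer the first question completely. For the second, we show that the extra terms cancel until eighth order in commutators and derivatives, and we compute the first one that survives. All statements concern the one-loop potential as a formal series in $1/r$, modulo the classical equations of motion and total time derivatives.

### 1.2 Earlier work

Kabat and Taylor [3] also matched a series of bosonic terms $F^4X^l/r^{7+l}$ to supergravity multipoles. They used the quasi-static approximation and set aside terms with further commutators. The most complete calculation for general objects that we know of is that of Taylor and Van Raamsdonk [4]. They found the full $1/r^7$ potential with fermions, and the $1/r^8$ potential through second order in fermions.

For two 0-branes, where the background is abelian, much more is known. The velocity expansion [5, 6] and the supersymmetric completion of $v^4/r^7$ [7, 8] have been worked out. Paban, Sethi and Stern [9] showed that this completion is controlled by its eight-fermion term. Our derivation borrows that idea.

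Supergravity vertex operators were constructed for the supermembrane, and proposed for matrices, by Dasgupta, Nicolai and Plefka [10]. In the IIB matrix model they were obtained as supersymmetry descendants of a Wilson line [11, 12, 13]. Kitazawa, Mizoguchi and Saito [14] carried this construction to sixth order in the superspace variable, and conjectured that supergravity coupled to these operators gives the low-energy effective action at large $N$. We use the same generating function for the currents. What is new here is the proof that the one-loop determinant factorizes into these currents, and the determination of the remainder.

Finally, Movshev and Schwarz [15] and Chang, Lin, Wang and Yin [16] classified polynomial supersymmetric deformations of the classical action into F-terms and D-terms. We use their way of grading traces, but not their classification.

## 2 Two Objects in Matrix Theory

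### 2.1 Action and supersymmetry

We work in Euclidean time $\tau$ with $2\pi\alpha'=1$. Indices $a,b$ run from 1 to 9 and $\mu,\nu$ from 0 to 9. We write $X_0=-i\partial_\tau+A_0$ and

$$D_\mu=i[X_\mu,\cdot\,],\qquad F_{\mu\nu}=i[X_\mu,X_\nu],\qquad \sigma^\mu=(i,\gamma^a),\qquad \bar\sigma^\mu=(-i,\gamma^a).$$

The $\gamma^a$ are real symmetric $16\times16$ gamma matrices, and $\gamma_k=k_a\gamma^a$ for a vector $k$. After a constant rescaling of the fermions, the action is

$$S=\frac1R\int d\tau\,{\rm Tr}\Big(\tfrac14F_{\mu\nu}F_{\mu\nu}+\tfrac12\psi\sigma^\mu D_\mu\psi\Big).\tag{1}$$

The equations of motion, including the Gauss law, are

$$D_\mu F_{\mu\nu}=-i\psi\sigma^\nu\psi,\qquad \sigma^\mu D_\mu\psi=0.\tag{2}$$

The action is invariant under the odd derivations

$$Q_\alpha X_\mu=(\sigma^\mu\psi)_\alpha,\qquad Q_\alpha\psi^\beta=-\tfrac12F_{\mu\nu}(\bar\sigma^\mu\sigma^\nu)^\beta{}_\alpha,\qquad q_\alpha\psi^\beta=\delta_\alpha^\beta\,\mathbb 1,\qquad q_\alpha X_\mu=0,$$

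and under the translations $P_aX_b=\delta_{ab}\mathbb 1$. On covariant expressions, and using (2),

$$\{Q_\alpha,Q_\beta\}=2\sigma^\mu_{\alpha\beta}D_\mu,\qquad \{q_\alpha,Q_\beta\}=\gamma^a_{\alpha\beta}P_a,\qquad\{q_\alpha,q_\beta\}=0.\tag{3}$$

Now take a block-diagonal solution, with blocks $(r+\hat X,\hat\psi)$ and $(\tilde X,\tilde\psi)$ of sizes $\hat N$ and $\tilde N$. It acts on an off-diagonal block through

$$K_a=r_a+Y_a,\qquad Y_a=\hat X_a\otimes\mathbb 1-\mathbb 1\otimes\tilde X_a^T,\qquad \Psi=\hat\psi\otimes\mathbb 1-\mathbb 1\otimes\tilde\psi^T,$$

and through the corresponding covariant derivative $K_0$. This action is a Lie algebra representation, so $(K,\Psi)$ again solves (2) and transforms under $Q$ by the same formulas.

Until Section 5, $F_{\mu\nu}$ means $i[K_\mu,K_\nu]$, and $q$ and $P$ shift $\Psi$ and $Y$. These relative shifts are not symmetries of the interaction. They nevertheless obey (3), which is all we need.

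### 2.2 Traces and their order

A *Lie word* is an iterated graded commutator of $Y_a$, $\Psi$ and their covariant time derivatives. Let $\mathcal T$ be the space of traces of polynomials in these letters, modulo (2) and total $\tau$-derivatives. No trace identity other than cyclicity is imposed, so an equation in $\mathcal T$ holds for all $\hat N$ and $\tilde N$.

Every element of $\mathcal T$ is a sum of symmetrized traces ${\rm STr}(A_1\cdots A_m)$, with each Lie word $A_i$ treated as a unit. The number $m$ is a well-defined grading, for the following reason. The equations (2) are linear relations among Lie words, so the words span a Lie superalgebra. By the Poincaré–Birkhoff–Witt theorem, symmetrization identifies its symmetric algebra with its enveloping algebra, and this identification commutes with derivations. The remaining relations in $\mathcal T$ are the images of $\partial_\tau$ and of commutators with Lie words, and these preserve $m$.

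There is also the grading by dimension $\Delta$, in which $Y$ and $\partial_\tau$ have dimension 1 and $\Psi$ has dimension $3/2$. We define the **order** of a symmetrized trace by

$$h=\Delta-m=\#(\text{commutators})+\#(\text{time derivatives})+\tfrac12\#(\Psi).\tag{4}$$

For example, ${\rm STr}(F^4Y^l)$ has order 4 for every $l$, and ${\rm STr}\,F^5$ has order 5. The trace ${\rm Tr}([F,F][F,[F,F]])$ has order 8. For matrices that approximate a smooth membrane, order $h$ carries a factor $N^{-h}$.

We will use three facts.

- $Q$ raises the order by $1/2$, $q$ lowers it by $1/2$, and $P$ preserves it.
- The order is never negative, and the elements of order zero are the symmetrized traces of polynomials in $Y$.
- The $Q_\alpha$ anticommute on $\mathcal T$, since $D_\mu$ annihilates it.

### 2.3 The one-loop potential

In background Feynman gauge, the off-diagonal bosons $y_\mu$ and fermions $\chi$ have the kinetic operator

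$$\mathcal D=\begin{pmatrix}K^2\delta_{\mu\nu}-2iF_{\mu\nu}&-i\Psi\sigma^\mu\\-i\sigma^\nu\Psi&i\sigma\cdot K\end{pmatrix},\qquad K^2=K_\mu K_\mu .$$

Including the ghosts, the one-loop action is

$$\Gamma=\int d\tau\,V={\rm Str}\log\mathcal D-2\,{\rm Tr}\log K^2,\tag{5}$$

where ${\rm Str}$ is the supertrace. This is the quantity studied in [4].

We expand (5) in $Y$ and $\Psi$, using the propagator $G=(\omega^2+r^2)^{-1}$ with $\omega=K_0$. Functions of $\omega$ are moved to the right with the rule $\omega A=A\omega-iD_0A$. The functional trace is the matrix trace together with $\int d\tau\int d\omega/2\pi$.

Every integrand is rational in $\omega$. We define $\int d\omega/2\pi$ as $i/2$ times the difference of the residues at $\omega=\pm i|r|$. This agrees with the ordinary integral when that converges, and it annihilates polynomials and total $\omega$-derivatives. Integration by parts in $\tau$ and $\omega$ then shows that the trace is cyclic. The trace also commutes with variations of $A_0$, because varying $K_0$ inside a function of $\omega$ gives only total $\omega$-derivatives.

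The result is a formal series, ordered by $\Delta$, of elements of $\mathcal T$. Its coefficients lie in the space $\mathcal F$ spanned by polynomials in $r$ times odd powers of $|r|$. Since $\mathcal D$ depends on $r$ and $Y$ only through their sum,

$$P_aV=\partial_aV,\qquad \partial_a=\partial/\partial r_a.\tag{6}$$

We call a series with this property *translation covariant*. Both $Q$ and $q$ preserve the property. A translation covariant series of order zero is the Taylor series

$${\rm STr}\,f(r+Y)={\rm Tr}\,e^{Y\cdot\partial}f(r)$$

of its $Y$-independent coefficient $f$.

## 3 The Result

### 3.1 Poles and logarithms

The space $\mathcal F$ is the direct sum of the spaces of functions $H_l(r)|r|^{-m}$, where $m$ is odd and $H_l$ is a harmonic polynomial of degree $l$. In nine dimensions,

$$\nabla^2\big(H_l|r|^{-m}\big)=m(m-2l-7)\,H_l|r|^{-m-2},$$

$$H_l(\partial)|r|^{-m}=(-1)^l\,m(m+2)\cdots(m+2l-2)\,H_l(r)|r|^{-m-2l}.$$

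Let $\mathcal F_{\rm pole}$ be spanned by the terms with $m\le2l+7$, and $\mathcal F_{\rm log}$ by those with $m\ge2l+9$. The names describe the singularity of the Fourier transform at $k^2=0$. The two formulas above give the following.

**(a)** $\mathcal F_{\rm log}$ consists of the functions $z(\partial)|r|^{-9}$ with $z$ a polynomial, and $z$ is unique.

**(b)** $\mathcal F_{\rm pole}$ consists of the functions annihilated by some power of $\nabla^2$. The harmonic ones are $w(\partial)|r|^{-7}$, with the polynomial $w(k)$ unique modulo $k^2$.

**(c)** For any complex vector $n\ne0$, the operator $n\cdot\partial$ is injective on $\mathcal F_{\rm pole}$.

To see (c), suppose $n\cdot\partial f=0$ with $f\ne0$. Applying a power of $\nabla^2$, we may assume $f=w(\partial)|r|^{-7}$. Then $k^2$ divides $(n\cdot k)w$. Since $k^2$ is irreducible it divides $w$, and so $f=0$.

By (a) and (b), both subspaces are closed under differentiation. The potential therefore splits uniquely into translation covariant pieces,

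$$V=V_{\rm pole}+V_{\rm log}.$$

This splitting acts only on the coefficient functions, so it commutes with $Q$ and $q$.

### 3.2 Statement

Fix a complex null vector $n\neq0$. The kernel of $\gamma_n$ equals its image and has dimension eight. For $u=\gamma_ns$ and $u'=\gamma_ns'$ we have $u\cdot u'=0$ and $u\gamma^au'=2n^a\,s\gamma_ns'$. We can therefore choose a basis of the kernel with

$$u_i\cdot u_j=0,\qquad u_i\gamma^au_j=n^a\delta_{ij}.\tag{7}$$

Put $\mathsf Q_i=u_i^\alpha Q_\alpha$ and $\mathsf q_i=u_i^\alpha q_\alpha$, and define

$$Q^{(8)}=\mathsf Q_1\cdots\mathsf Q_8,\quad q^{(8)}=\mathsf q_8\cdots\mathsf q_1,\quad Q^{(16)}=Q_1\cdots Q_{16},\quad q^{(16)}=q_{16}\cdots q_1 .$$

The signs of these products depend on the orientations of the bases, which we fix in (16) and (17) below.

**Result.** *For any two objects satisfying the equations of motion, the following hold to all orders in $1/r$.*

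*I. The pole part has harmonic coefficients and is of order exactly four. It is uniquely determined by*

$$(n\cdot\partial)^4\,V_{\rm pole}=-\frac{15}{16}\,Q^{(8)}\,{\rm STr}\,|r+Y|^{-7}.\tag{8}$$

*II. The logarithmic part has no terms of order less than eight. All of its terms satisfy*

$$(\nabla^2)^8\,V_{\rm log}=Q^{(16)}q^{(16)}V_{\rm log}.\tag{9}$$

*III. The part of order eight is*

$$V_{\rm log}\big|_{h=8}=\frac1{3\cdot2^{16}}\,Q^{(16)}\,{\rm STr}\,\frac{\log|r+Y|}{|r+Y|^{7}}.\tag{10}$$

In Section 5 we evaluate (8) explicitly and identify it with supergraviton exchange.

## 4 Derivation

### 4.1 Supersymmetry of the determinant

We first show that $Q_\alpha V=0$. This is the standard invariance of an on-shell one-loop action. We give the argument because we need it as an identity in $\mathcal T$.

Let $\mathcal H$ be the Hessian of (1) on the off-diagonal block. Let $\mathcal R\lambda=(iK_\mu\lambda,\,i\Psi\lambda)$ be the linearized gauge transformation, and let $f(y,\chi)=-iK_\mu y_\mu$ be the gauge condition. A prime denotes the transposed operator. Then

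$$\mathcal D=\mathcal H+f'f,\qquad M=f\mathcal R=K^2,\qquad M'=\mathcal R'f'=K^2,$$

and $\Gamma={\rm Str}\log\mathcal D-{\rm Tr}\log M-{\rm Tr}\log M'$.

On shell, gauge invariance gives $\mathcal H\mathcal R=0$ and $\mathcal R'\mathcal H=0$. It follows that

$$\mathcal D^{-1}f'=\mathcal RM^{-1},\qquad f\mathcal D^{-1}=M'^{-1}\mathcal R',$$

$$\mathcal D^{-1}\mathcal H=1-\mathcal RM^{-1}f,\qquad\mathcal H\mathcal D^{-1}=1-f'M'^{-1}\mathcal R'.$$

Now vary the background by $\delta=\epsilon^\alpha Q_\alpha$. The first two identities make the terms in $\delta f$ and $\delta f'$ cancel, leaving

$$\delta\Gamma={\rm Str}\,\mathcal D^{-1}\delta\mathcal H-{\rm Tr}\,M^{-1}f\,\delta\mathcal R-{\rm Tr}\,M'^{-1}\delta\mathcal R'\,f'.\tag{11}$$

Let $\Sigma$ be the linearization of the supersymmetry transformation on the off-diagonal block. Differentiating $\delta S=0$ twice and using (2) gives $\delta\mathcal H=-\mathcal H\Sigma-\Sigma'\mathcal H$. Gauge covariance of the transformation gives $\delta\mathcal R=\Sigma\mathcal R$ and $\delta\mathcal R'=\mathcal R'\Sigma'$. Inserting these in (11) and using the last two identities, we find

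$$\delta\Gamma=-{\rm Str}\,\Sigma-{\rm Str}\,\Sigma'=0.$$

The last step holds because $\Sigma$ is polynomial in $\omega$. Only (2) and cyclicity have been used. Hence

$$Q_\alpha V_{\rm pole}=Q_\alpha V_{\rm log}=0.\tag{12}$$

### 4.2 Counting fermions

We now show that the eight-fermion term of $V_{\rm pole}$ is very simple. Eliminating $\chi$ from (5), the explicit dependence on $\Psi$ is

$${\rm Tr}\log\Big(1-i\,\mathcal G\;\Psi\sigma\,(\bar\sigma\cdot K)\,\mathcal G'\,\sigma\Psi\Big),\tag{13}$$

where the two $\sigma$'s carry the vector indices of the matrix, and

$$\mathcal G=(K^2-2iF)^{-1},\qquad\mathcal G'=\big(K^2-\tfrac i2\sigma^\mu\bar\sigma^\nu F_{\mu\nu}\big)^{-1}.$$

Assign *weight* $1$ to $G$, weight $-1$ to $r_a$, and weight $-\frac12$ to $\omega$. Odd powers of $\omega$ integrate to zero, so only integer weights contribute. A monomial of weight $s$ that contains a polynomial $p_d(r)$ of degree $d$ integrates to a multiple of $p_d(r)|r|^{1-2s-2d}$.

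Write $p_d=\sum_i|r|^{2i}H_{d-2i}$. The resulting terms $H_l|r|^{-m}$ have $m-2l=2s-1+2i$. Therefore:

- terms of weight $s\ge5$ lie in $\mathcal F_{\rm log}$;
- the pole part of a term of weight 4 is harmonic.

Moving a function of $\omega$ past a letter produces $\omega$-derivatives, which raise the weight. Since $K^2=G^{-1}+2r\cdot Y+Y^2$, both $\mathcal G$ and $\mathcal G'$ equal

$$g=\sum_{m\geq0}(-2r\cdot Y)^mG^{m+1},$$

which has weight 1, plus terms of higher weight. Similarly, $\bar\sigma\cdot K$ equals $\gamma_r$, of weight $-1$, plus terms of higher weight. The term of (13) with $2j$ fermions thus has weight at least $j$.

Now apply $q^{(8)}$. It annihilates terms with fewer than eight fermions. Terms with more than eight have weight at least 5, and do not contribute to $V_{\rm pole}$.

Of the eight-fermion term, only the part of weight 4 contributes. There $q^{(8)}$ replaces each $\Psi$ by a constant, and leaves a polynomial in $r$ times ${\rm Tr}\,g^8$. This contains only the traces ${\rm Tr}(r\cdot Y)^m$, which have order zero.

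So $q^{(8)}V_{\rm pole}$ is translation covariant, has order zero, and has harmonic coefficients. By (b), there is a polynomial $p$ such that

$$q^{(8)}V_{\rm pole}=p(\partial)\,{\rm STr}\,|r+Y|^{-7}.\tag{14}$$

### 4.3 Example: two 0-branes

The remaining unknowns will be fixed by the case $\hat N=\tilde N=1$, $\Psi=0$. We write $Y=y$, $\dot y=v$ and $x=r+y$. In this case $\mathcal T$ maps to the polynomials in $y$ and $v$, modulo the image of $v\cdot\partial_y$.

For a straight trajectory with impact parameter $b$, the one-loop action is [5, 6]

$$\Gamma=-\int_0^\infty\frac{ds}s\,e^{-sb^2}\,\frac{8\sinh^4(sv/2)}{\sinh sv}=-\frac{v^3}{b^6}-\frac32\frac{v^7}{b^{14}}+O(v^9).$$

The heat kernel expansion gives $V$ as a rotation invariant function of $x$ and $v$. At order $v^{2j}$, total derivatives reduce any such function of the right dimension to a multiple of $v^{2j}|x|^{1-4j}$. Matching the time integrals gives

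$$V=-\frac{15}{16}\frac{v^4}{|x|^7}-\frac{9009}{4096}\frac{v^8}{|x|^{15}}+O(v^{10}).\tag{15}$$

The first term belongs to $V_{\rm pole}$ and the second to $V_{\rm log}$.

We must be able to compare such expressions modulo total derivatives. Let $\ell(v)$ be homogeneous of degree $m$, and let $k$ be a nonzero complex vector. *If every term in the series $\ell(v)e^{k\cdot y}$ is a total derivative, then $\ell(v)=0$ whenever $k\cdot v=0$.*

To prove this, choose vectors with $k\cdot e\ne0$ and $k\cdot e'=0$, and let

$$B=(e\cdot\partial_y)(e'\cdot\partial_v)-(e'\cdot\partial_y)(e\cdot\partial_v).$$

This operator commutes with $v\cdot\partial_y$. Hence $B^m$, evaluated at $y=v=0$, annihilates total derivatives. On $\ell(v)e^{k\cdot y}$ it gives $m!\,(k\cdot e)^m\ell(e')$, which proves the claim.

We also need the action of the supercharges. With $\delta=\theta^\alpha Q_\alpha$, the abelian transformations are

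$$\delta(k\cdot y)=\theta\gamma_k\Psi,\qquad\delta\Psi=i\gamma_v\theta,\qquad\delta v=0.$$

At $\Psi=0$ we get $e^\delta e^{k\cdot y}=\exp(k\cdot y+\frac i2\theta\gamma_k\gamma_v\theta)$, and the top component in $\theta$ is a Pfaffian. The matrix $\frac12[\gamma_k,\gamma_v]$ squares to $(k\cdot v)^2-k^2v^2$. So, with a suitable orientation,

$$Q^{(16)}e^{k\cdot y}=\big(k^2v^2-(k\cdot v)^2\big)^4e^{k\cdot y}.\tag{16}$$

For $\theta=\theta^iu_i$, choose a null vector $\bar n$ with $n\cdot\bar n=1$. Put $\xi=(n\cdot k)v-(n\cdot v)k$, and let $\xi_\perp$ be its part orthogonal to $n$ and $\bar n$. From (7) we have $u_i\gamma_k\gamma_vu_j=u_i\gamma_{\bar n}\gamma_{\xi_\perp}u_j$. This is the matrix of $\gamma_{\xi_\perp}$ acting on $\ker\gamma_n$, so it squares to $\xi_\perp^2=\xi^2$. With a suitable orientation,

$$Q^{(8)}e^{k\cdot y}=(\xi^2)^2e^{k\cdot y}.\tag{17}$$

When $k^2=k\cdot v=0$, the prefactor is $(n\cdot k)^4v^4$.

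### 4.4 The pole part

The following observation will be used twice. Suppose that $Q_1,\dots,Q_N$ anticommute, that $q_1,\dots,q_N$ anticommute, and that $\{q_i,Q_j\}=c\,\delta_{ij}$ with $c$ central. If every $Q_i$ annihilates $U$, then $cU=Q_iq_iU$ for each $i$. The operator $Q_iq_i$ commutes with $Q_j$ and $q_j$ for $j\neq i$, so

$$c^NU=Q_1\cdots Q_N\,q_N\cdots q_1\,U.\tag{18}$$

By (3), (6) and (7), we have $\{\mathsf q_i,\mathsf Q_j\}=\delta_{ij}\,n\cdot\partial$ on translation covariant series. Combining (12), (14) and (18) gives

$$(n\cdot\partial)^8V_{\rm pole}=p(\partial)\,Q^{(8)}\,{\rm STr}\,|r+Y|^{-7}.$$

The right side is harmonic and has order four. By (c), the same is true of $V_{\rm pole}$.

We may then write $V_{\rm pole}=w(\partial)|r|^{-7}$, where $w$ takes values in $\mathcal T$. On the null cone $k^2=0$,

$$(n\cdot k)^8\,w(k)=p(k)\,Q^{(8)}\,{\rm Tr}\,e^{k\cdot Y}.$$

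Specialize this to two 0-branes with $k\cdot v=0$ and $v^2\neq0$. Equations (15) and (17) give $p(k)=-\frac{15}{16}(n\cdot k)^4$ on the cone. Cancelling four powers of $n\cdot\partial$ by (c), we obtain (8). Uniqueness also follows from (c). This proves statement I.

### 4.5 The logarithmic part

By (a), we can write $V_{\rm log}=z(\partial)|r|^{-9}$. At each dimension $z(k)$ is a polynomial, and it satisfies $Q_\alpha z=0$ and $P_az=k_az$.

Apply (18) to all sixteen $Q_\alpha$ and the combinations $(\gamma_kq)_\alpha$, for which $c=k^2$. The product of these combinations is $\det(\gamma_k)\,q^{(16)}=(k^2)^8q^{(16)}$. Cancelling this factor gives

$$(k^2)^8\,z=Q^{(16)}q^{(16)}z,\tag{19}$$

which is (9). The equation holds separately for the part $z_h$ of each order $h$.

Now $q^{(16)}$ lowers the order by eight, and there are no traces of negative order. Hence $z_h=0$ for $h<8$. This proves statement II.

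For $h=8$, the series $q^{(16)}z_8$ has order zero. It therefore equals $p'(k)\,{\rm Tr}\,e^{k\cdot Y}$ for some polynomial $p'$. To find $p'$, we use

$$(\nabla^2)^3|r|^{-9}=61776\,|r|^{-15},\qquad\frac{9009}{4096\cdot61776}=\frac7{3\cdot2^{16}}.$$

For two 0-branes, (15) then gives $z_8=-\frac7{3\cdot2^{16}}(k^2)^3v^8e^{k\cdot y}$. We compare this with (16) and (19) at $k\cdot v=0$, and find

$$p'(k)=-\frac7{3\cdot2^{16}}(k^2)^7,\qquad k^2z_8=-\frac7{3\cdot2^{16}}\,Q^{(16)}\,{\rm Tr}\,e^{k\cdot Y}.\tag{20}$$

Since $\nabla^2(|r|^{-7}\log|r|)=-7|r|^{-9}$, the second equation is (10). This proves statement III. It also shows that the logarithm in (10) drops out of the expansion in $1/r$.

### 4.6 A check

The value of $p'$ was deduced from the $v^8$ term. It predicts that for $Y=0$ and constant $\Psi=\eta$, the sixteen-fermion term of $V$ is

$$p'(\partial)|r|^{-9}\,\eta^1\cdots\eta^{16}=-\frac7{32}\,\frac{21!!}{|r|^{23}}\,\eta^1\cdots\eta^{16}.\tag{21}$$

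This term can be computed independently from (13). Rotating $(\omega,r)$ to the time axis, it equals

$$-\frac18\,{\rm tr}\,\Omega^8\int\frac{d\omega}{2\pi}G^{12}=-\frac18\,{\rm tr}\,\Omega^8\;\frac{21!!}{2^{12}\,11!\,|r|^{23}},\qquad\Omega^{ab}=\eta\gamma^{ab}\eta .$$

The coefficient of $\eta^1\cdots\eta^{16}$ in ${\rm tr}\,\Omega^8$ is $2^8\,{\rm tr}(\partial/\partial m)^8\,{\rm Pf}(\frac12m_{ab}\gamma^{ab})$, where $m$ is an antisymmetric matrix with skew eigenvalues $m_1,\dots,m_4$. In terms of Schur functions of the $m_i^2$,

$${\rm Pf}=\prod(m_1\pm m_2\pm m_3\pm m_4)=s_4-5s_{31}+10s_{22}+3s_{211}-55s_{1111},$$

$${\rm tr}\,m^8=2(s_4-s_{31}+s_{211}-s_{1111}).$$

By Harish-Chandra's radial formula for $so(9)$, the $s_\lambda$ are orthogonal in the pairing $f(\partial)g|_{m=0}$. Their squared norms are $\prod_i(2\lambda_i+9-2i)!/(9-2i)!$. The coefficient is therefore

$$2^9\Big(\frac{15!}{7!}+5\,\frac{13!}{5!}+3\,\frac{11!}{3!}+55\cdot9!\Big)=7\cdot2^{10}\cdot11!\,,$$

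which reproduces (21) exactly.

## 5 Comparison with Supergravity

### 5.1 The currents in closed form

Consider a single object $(X,\psi)$, and a null vector $k$ with $n\cdot k\ne0$. Let $\theta=\theta^iu_i$ and $\delta=\theta^i\mathsf Q_i$. Following [11, 13], we define

$$J(k,\theta)=e^\delta\,{\rm Tr}\,e^{k\cdot X}={\rm Tr}\,e^{Z},\qquad Z=e^\delta(k\cdot X).$$

With our choice of $\theta$, the exponent can be summed. Let $A,B$ label the eight directions orthogonal to $n$ and $k$, including time, and put

$$\Theta_{AB}=\theta\gamma_k\bar\sigma^A\sigma^B\theta,\qquad\Lambda_{AB}=\frac{\Theta_{AB}}{n\cdot k}\,i[\,n\cdot X,\cdot\,].$$

The transformation rules give $\delta^2X_\mu=-\frac12F_{\rho\lambda}\,\theta\sigma^\mu\bar\sigma^\rho\sigma^\lambda\theta$. A component of this bilinear along $n$ vanishes because $\gamma_n\theta=0$. A component with three indices of type $A$ vanishes because the matrix preserves $\ker\gamma_n$, on which the dot product is zero. What remains is

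$$\delta(n\cdot X)=0,\qquad\delta^2X_A=\Lambda_{AB}X_B,\qquad\delta^2(k\cdot X)=-\tfrac12\Theta_{AB}F_{AB}.$$

The first equation shows that $\delta$ commutes with $\Lambda$, so the second is linear. The solution is

$$X_A(\theta)=\Big(\cosh\sqrt\Lambda\;X+\frac{\sinh\sqrt\Lambda}{\sqrt\Lambda}\,\theta\sigma\psi\Big)_A,$$

$$Z=k\cdot X+\theta\gamma_k\psi-\frac i2\int_0^1ds\,(1-s)\,\Theta_{AB}\,[X_A(s\theta),X_B(s\theta)].\tag{22}$$

All the series terminate at $\theta^8$. Since $Z$ is a sum of Lie words, each of the 256 components of $J$ is a symmetrized trace. The first few are

$$J={\rm STr}\;e^{k\cdot X}\Big(1+\theta\gamma_k\psi+\tfrac12(\theta\gamma_k\psi)^2-\tfrac14\Theta_{AB}F_{AB}+\cdots\Big).$$

The first term is $R\,T^{++}(k)$. The terms of order $\theta^2$ contain the momentum and membrane densities, with their spin contributions. Expanding in $k$ gives all the multipole moments.

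### 5.2 Supergraviton exchange

The trace over the off-diagonal block factorizes,

$${\rm Tr}\,e^{k\cdot Y}={\rm Tr}\,e^{k\cdot\hat X}\;{\rm Tr}\,e^{-k\cdot\tilde X},$$

and $e^\delta$ acts on each factor separately. Equation (8) is therefore equivalent to

$$V_{\rm pole}=-\frac{15}{16}\left[\frac1{(n\cdot k)^4}\int d^8\theta\;\hat J(k,\theta)\,\tilde J(-k,\theta)\right]_{k=\partial}\frac1{|r|^7}.\tag{23}$$

Statement I guarantees that the bracket is polynomial in $k$ at each multipole order, and independent of $n$, modulo $k^2$ and total derivatives. We now identify (23) with tree-level exchange.

At fixed frequency, $k$ is the transverse part of a null eleven-momentum with no longitudinal component. The relations (3) are the eleven-dimensional supersymmetry algebra at this momentum.

The operator $T^{++}(k)$ is annihilated by all the $q_\alpha$, and by the eight $u^\alpha Q_\alpha$ with $\gamma_ku=0$. The other eight supercharges $\mathsf Q_i$ generate the components of $J$ from it. These components thus form the irreducible massless multiplet, with content $44+84+128$.

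The graviton polarization $h_{++}$ is annihilated by the same 24 supercharges, and it generates the multiplet of on-shell waves. So a supersymmetric linear coupling to these waves is fixed by its $T^{++}$ term, and must be given by the components of $J$. This is the usual characterization of the vertex operators [10, 12].

At zero longitudinal momentum the supergravity propagator is proportional to $1/k^2$ [3]. Terms without a pole are supported at $r=0$. The residue at the pole is the sum, over the 256 polarizations, of the product of the couplings to the two objects. This sum is invariant under the total supercharges, and by Schur's lemma that fixes it up to a factor. The integral in (23) is invariant, so it remains only to check the factor.

For this, take the term in which the first object contributes $T^{++}$. For a 0-brane of velocity $v$, equation (17) gives

$$\frac1{(n\cdot k)^4}\int d^8\theta\,J=\Big(v^2-\frac{2(n\cdot v)(k\cdot v)}{n\cdot k}\Big)^2e^{k\cdot x}=4R\,\varepsilon_I\varepsilon_JT^{IJ}(k).$$

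Here $T^{IJ}(k)=e^{k\cdot x}p^Ip^J/p^+$ is the stress tensor of a massless particle, and $\varepsilon$ is defined by

$$\varepsilon\cdot p=p^--\frac{(k\cdot v)(n\cdot p)}{n\cdot k}.$$

The vector $\varepsilon$ is null and orthogonal to the exchanged momentum, and $\varepsilon_I\varepsilon_J$ is the polarization dual to $h_{++}$. The corresponding term of (23) is

$$-\frac{15R^2}{4}\,\hat T^{++}\,\varepsilon_I\varepsilon_J\tilde T^{IJ}\,\frac1{|r|^{7}}.$$

This has the normalization of the graviton propagator in [2, 3], at every frequency. Hence **$V_{\rm pole}$ is exactly the potential of linearized supergravity**, including gravitino exchange, spin effects and all multipoles.

Since $\mathcal F_{\rm log}$ begins at $1/r^9$, the full potential equals (23) at orders $1/r^7$ and $1/r^8$. In particular, (23) supplies the four- and six-fermion terms at $1/r^8$ that were not computed in [4].

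The term of $V_{\rm log}$ at $1/r^9$ has $\Delta=10$. By statement II it has $m\le2$, and traces with $m=1$ vanish at this dimension. It therefore has order eight. Taking the Laplacian in $k$ of the quadratic term in (20), we get

$$V-V_{\rm pole}=-\frac{7}{27\cdot2^{17}\,|r|^9}\;Q^{(16)}\Big(\tilde N\,{\rm Tr}\,\hat X_a\hat X_a+\hat N\,{\rm Tr}\,\tilde X_a\tilde X_a\Big)+O(r^{-10}).\tag{24}$$

The cross term ${\rm Tr}\hat X_a\,{\rm Tr}\tilde X_a$ has dropped out, because any three $Q$'s annihilate ${\rm Tr}X_a$ on shell. So at this power of $r$ the only departure from supergravity is a descendant of the Konishi operator of each object, multiplied by the rank of the other.

### 5.3 Bosonic objects

For $\Psi=0$, the part of $V$ that is even under $O(9)$ reflections takes a familiar form. In this part, ${\rm Tr}\log(\sigma\cdot K)$ may be replaced by $\frac12{\rm Tr}\log\mathcal G'^{-1}$.

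Expand in the explicit $F$'s in $\mathcal G$ and $\mathcal G'$. As in [3, 4], the terms with fewer than four cancel. The terms with four have the totally symmetric index structure

$$t_8F^4=F_{\mu\nu}F_{\nu\rho}F_{\rho\lambda}F_{\lambda\mu}-\tfrac14F_{\mu\nu}F_{\mu\nu}F_{\rho\lambda}F_{\rho\lambda},$$

with coefficient $-6$. Each $F$ comes with a propagator of weight at least 1, so terms with five or more belong to $V_{\rm log}$.

The part of weight 4 is

$$-6\int\frac{d\omega}{2\pi}\,{\rm STr}\big(t_8F^4\,g^4\big)=-\frac{15}{16}\,{\rm STr}\big[t_8F^4\,(r^2+2r\cdot Y)^{-7/2}\big].$$

Adding $Y^2$ inside the parentheses changes this only by terms of weight at least 5, and makes the coefficients harmonic. Statement II then gives

$$V_{\rm even}=-\frac{15}{16}\,{\rm STr}\Big[\,t_8F^4\;|r+Y|^{-7}\Big]+(\text{terms of order}\ \ge8).\tag{25}$$

Kabat and Taylor [3] obtained a series of this type with $Y^2$ kept as a unit inside the symmetrized trace, and with further commutators neglected. Equation (25) shows that when every $Y$ is symmetrized separately, all corrections of orders five, six and seven cancel on shell. No quasi-static approximation is needed.

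The reflection-odd part of $V_{\rm pole}$ is also contained in (23). Its leading term is the magnetic interaction between membranes and 5-branes, and between 0-branes and 6-branes, found in [4].

## 6 Conclusions

We have separated the one-loop potential between two arbitrary Matrix theory objects into two parts. The first is the complete linearized supergravity interaction (23), with the currents (22). The second starts four orders later in commutators and derivatives, with the term (10). The $v^8$ term in (15) shows that this gap cannot be widened. In the counting appropriate to smooth membranes, the first correction to supergravity has relative size $1/N^4$.

The gap has a simple origin. A supersymmetric term at non-null momentum needs all sixteen supercharges, and so has order at least eight. A term at null momentum needs only eight, and power counting leaves room for exactly one such term.

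We have not addressed higher loops, longitudinal momentum transfer, or the convergence of the expansion in $1/r$. At two loops the one-loop correction to the supersymmetry transformations should act as a source in (12). It would be interesting to see whether the same algebra then yields the first nonlinear term of supergravity for general matrix objects.

## References

[1] T. Banks, W. Fischler, S. Shenker and L. Susskind, "M theory as a matrix model: a conjecture," hep-th/9610043.

[2] W. Taylor, "Lectures on D-branes, gauge theory and M(atrices)," hep-th/9801182.

[3] D. Kabat and W. Taylor, "Linearized supergravity from Matrix theory," hep-th/9712185.

[4] W. Taylor and M. Van Raamsdonk, "Supergravity currents and linearized interactions for Matrix theory configurations with fermionic backgrounds," hep-th/9812239.

[5] M. Douglas, D. Kabat, P. Pouliot and S. Shenker, "D-branes and short distances in string theory," hep-th/9608024.

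[6] K. Becker, M. Becker, J. Polchinski and A. Tseytlin, "Higher order graviton scattering in M(atrix) theory," hep-th/9706072.

[7] J. Plefka, M. Serone and A. Waldron, "The Matrix theory S-matrix," hep-th/9806081.

[8] S. Hyun, Y. Kiem and H. Shin, "Supersymmetric completion of supersymmetric quantum mechanics," hep-th/9903022.

[9] S. Paban, S. Sethi and M. Stern, "Constraints from extended supersymmetry in quantum mechanics," hep-th/9805018.

[10] A. Dasgupta, H. Nicolai and J. Plefka, "Vertex operators for the supermembrane," hep-th/0003280.

[11] K. Hamada, "Supersymmetric Wilson loops in IIB matrix model," hep-th/9706187.

[12] Y. Kitazawa, "Vertex operators in IIB matrix model," hep-th/0201218.

[13] S. Iso, H. Terachi and H. Umetsu, "Wilson loops and vertex operators in matrix model," hep-th/0410182.

[14] Y. Kitazawa, S. Mizoguchi and O. Saito, "Progress toward the determination of complete vertex operators for the IIB matrix model," hep-th/0612080.

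[15] M. Movshev and A. Schwarz, "Supersymmetric deformations of maximally supersymmetric gauge theories," arXiv:0910.0620.

[16] C.-M. Chang, Y.-H. Lin, Y. Wang and X. Yin, "Deformations with maximal supersymmetries, Part 1: On-shell formulation," arXiv:1403.0545.
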